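\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Pa}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathsf F}
\newcommand{\U}{\mathsf U}
\newcommand{\three}{\mathbf 3}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Full}{\mathcal N}
\newcommand{\Cov}{\mathcal C}

\begin{document}
\title[Monoids with non-halting tests]{Monoids with non-halting tests and the algebra of unbounded loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Stokes represented monoids of programs by partial functions under two restrictions: the basic tests always halt, and {\em while-do} is admitted only when the monoid is periodic. We show that finitely many equations suffice when the tests form an arbitrary C-algebra, with or without an equality test. This answers a question of theirs that had been settled only for test algebras with a halting oracle. With {\em while-do}, one further equation and one infinitary rule characterise the countable algebras of partial functions, periodic or not. Neither the infinitary rule nor countability can be avoided. The quasi-equational theory is $\Pi^1_1$-complete, and the algebras of all cardinalities are axiomatized by a set of infinitary sentences if and only if there is an $\omega_1$-strongly compact cardinal. We also study representations by computable functions. For computable algebras no oracle is needed if the equality test is present, while in general the oracles that suffice are exactly those of PA degree.
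\end{abstract}

\maketitle

\section{Motivation and definitions}

\subsection{Functions and predicates}
Fix a set $X$ of states. A deterministic program determines a partial function on $X$, and $\Pa(X)$ denotes the monoid of all such functions. The value of $s$ at $z$ is written $zs$, so that $st$ means ``first $s$, then $t$''. We write $1$ for the identity and $0$ for the empty function, and we identify a restriction of $1$ with its domain.

A condition whose evaluation may not halt determines a {\em partial predicate}, that is, a map from $X$ to $\three=\{\T,\F,\U\}$, with $\U$ standing for ``undefined''. Evaluation from left to right gives McCarthy's connectives on $\three$. Negation exchanges $\T$ and $\F$ and fixes $\U$, while
\[
\T\wedge\beta=\beta,\qquad \F\wedge\beta=\F,\qquad \U\wedge\beta=\U,\qquad \alpha\vee\beta=\neg(\neg\alpha\wedge\neg\beta).
\]
A {\em C-algebra} is an algebra $(M,\wedge,\vee,\neg,\T,\F,\U)$ that embeds in a power of $\three$. By a theorem of Guzm\'an and Squier \cite{GS}, the C-algebras form a finitely based variety.

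\subsection{Branching, equality and looping}
For $s,t\in\Pa(X)$ and $\alpha\in\three^X$ we consider four operations.
\begin{itemize}
\item The function $\alpha[s,t]$ ({\em if-then-else}) agrees with $s$ where $\alpha$ is true and with $t$ where $\alpha$ is false. It is undefined elsewhere.
\item The predicate $s\circ\alpha$ has value $\alpha(zs)$ at $z$, or $\U$ if $zs$ is undefined.
\item The predicate $s\approx t$ ({\em equality}) has value $\U$ at $z$ unless both $zs$ and $zt$ are defined. In that case it says whether they are equal.
\item The function $(\alpha:s)$ ({\em while-do}) is $\bigcup_{n\geq0}(\alpha^+s)^n\alpha^-$.
\end{itemize}
Here, and in abstract algebras too, we use the abbreviations
\[
\alpha^+=\alpha[1,0],\qquad \alpha^-=\alpha[0,1],\qquad |\alpha|=\alpha[1,1],\qquad D(s)=|s\circ\T|.
\]
The first three are the sets on which $\alpha$ is true, false and defined. The last is the domain of $s$. An algebra $(S,M)$ with some of these operations is {\em functional} if it embeds in $(\Pa(X),\three^X)$ for some $X$. It is {\em nontrivial} if $0\neq1$.

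\subsection{Earlier representation theorems}
Jackson and Stokes treated halting programs and tests in \cite{JS09}. In \cite{JS} they allowed programs to diverge, while keeping a Boolean algebra of halting tests. Their main theorem states that all {\em restriction monoids with tests} are functional \cite[Theorem 2.7]{JS}. They extended it to {\em if-then-else} and comparison, and, for periodic monoids only, to {\em while-do} \cite[Theorem 4.3]{JS}. They then asked for a characterisation in which the tests form an abstract C-algebra (Problem 4.5). They also asked whether the quasi-equational theory of {\em while-do} has a finite or recursively enumerable axiomatization (Problem 4.4), and which constructions make it highly undecidable (Problem 4.6).

Panicker, Krishna and Bhaduri took up the first of these problems in \cite{PKB1,PKB2}. They introduced {\em C-monoids}, and proved that a C-monoid is functional if its tests form an {\em ada} in the sense of Manes \cite{Manes}. An ada is a C-algebra with an operation that decides halting, so this hypothesis excludes the algebra of computable partial predicates. Soo and Stokes \cite{SS} obtained a finite axiomatization for a different logic, in which the connectives are evaluated in parallel.

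For loops, $\Pi^1_1$-hardness is known in richer languages. Hardin and Kozen \cite{HK} proved it for the Horn theory of relational Kleene algebras. Goldblatt and Jackson \cite{GJ} proved it for strict deterministic dynamic logic with intersection, where non-halting can itself be tested.

\subsection{The results}
We prove the following.
\begin{itemize}
\item Every C-monoid is functional, and four more equations capture the equality test (Theorems \ref{thm:C} and \ref{thm:eq}).
\item A countable algebra with {\em while-do} is functional exactly when it satisfies the unfolding equation and one infinitary rule, in addition to the loop-free laws (Theorem \ref{thm:while}). This also holds in the signature of \cite{JS} (Corollary \ref{cor:W}).
\item No recursively enumerable set of first order axioms can replace the rule (Theorem \ref{thm:complexity}). The rule is insufficient in cardinality $\aleph_1$ (Example \ref{eg:aleph}), and the existence of axioms that work in every cardinality is equivalent to a large cardinal hypothesis (Theorem \ref{thm:large}).
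\item With the equality test, we characterise the algebras that embed effectively in the partial computable functions. They include all nontrivial computable functional algebras (Theorem \ref{thm:effective}). Without it, an oracle of PA degree is necessary and sufficient to represent all of the latter (Theorem \ref{thm:PA}). The quasi-equational theory of the partial computable functions is $\Pi^0_3$-complete, even without loops (Theorem \ref{thm:complexity}).
\end{itemize}
This answers the three questions recalled above. Problems 4.4 and 4.6 of \cite{JS} also ask about the equational theory of loops, which we do not treat.

\subsection{Domain}
By a {\em restriction monoid} we mean a monoid $S$ with zero and a unary operation $D$ such that $D(0)=0$ and
\begin{align*}
&\bullet\quad D(s)s=s,\qquad D(s)D(t)=D(t)D(s),\\
&\bullet\quad D(D(s)t)=D(s)D(t),\qquad sD(t)=D(st)s.
\end{align*}
We use the following standard facts without comment; see \cite{JS01,JS}. The set $D(S)$ of {\em domain elements} is a subsemilattice containing $0$ and $1$, and $D$ fixes each of its members. The relation $s\leq t\Leftrightarrow s=D(s)t$ is a partial order, preserved by multiplication and by $D$. Finally, $D(st)=D(sD(t))\leq D(s)$, and $es\leq s$ for $e\in D(S)$. The letters $e,f,g$ are reserved for domain elements.

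A {\em representation} of $S$ is a map $\theta:S\to\Pa(X)$ preserving multiplication, $0$, $1$ and $D$. It is {\em faithful} if it is injective.

\section{Axiomatizations}

\subsection{Axioms for covers}
A test halts when it is true or false, and a loop halts when it exits after some number of steps. In both cases one domain element must be represented as a union of others. We first determine when this is possible.

\begin{defn}
A {\em cover} in a restriction monoid $S$ is a pair $(e,E)$, where $e\in D(S)$ and $E$ is a set of domain elements below $e$. A representation $\theta$ {\em respects} the cover if $\theta(e)=\bigcup_{f\in E}\theta(f)$. The cover is {\em exact} if, for all $r,t,u\in S$,
\[
\bigl(D(rf)t=D(rf)u\text{ for all }f\in E\bigr)\ \Rightarrow\ D(re)t=D(re)u.
\]
\end{defn}

Fix a set $\Cov$ of covers. A {\em filter} is a nonempty upward closed subset $G$ of $D(S)$ that is closed under products. Call $G$ {\em prime} if $0\notin G$ and, whenever $(e,E)\in\Cov$ and $D(re)\in G$, there is $f\in E$ with $D(rf)\in G$. As in \cite{JS}, say that $G$ {\em separates} $(a,b)$ if $D(a)\in G$ and $ga\neq gb$ for all $g\in G$.

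Put $S_G=\{x\in S\mid D(x)\in G\}$. An equivalence relation $\eta$ on $S_G$ is {\em admissible} if
\begin{itemize}
\item $gx\mathrel\eta x$ for all $g\in G$ and $x\in S_G$, and
\item whenever $x\mathrel\eta y$ and $xs\in S_G$, we have $ys\in S_G$ and $xs\mathrel\eta ys$.
\end{itemize}
For example, let $x\mathrel{\epsilon_G}y$ mean that $gx=gy$ for some $g\in G$. This is admissible, because $gx=gy$ implies $gxs=gys$ and $gD(xs)=gD(ys)$. If $G$ separates $(a,b)$, then $(a,b)\notin\epsilon_G$.

For admissible $\eta$, let $\theta_\eta(s)$ be the partial function on $S_G/\eta$ that sends the class $\bar x$ to $\overline{xs}$ whenever $xs\in S_G$. We write $\theta_G$ for $\theta_{\epsilon_G}$. This is the construction used in \cite{JS}, where it is derived from Schein's method of determinative pairs.

\begin{lem}\label{lem:rep}
Let $G$ be a prime filter and let $\eta$ be admissible. Then $\theta_\eta$ is a representation respecting every cover in $\Cov$, and
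\begin{equation}\label{eq:member}
\bar x\in\theta_\eta(e)\ \Leftrightarrow\ D(xe)\in G.
\end{equation}
If $D(a)\in G$ and $(a,b)\notin\eta$, then $\theta_\eta(a)\neq\theta_\eta(b)$.
\end{lem}
\begin{proof}
Admissibility makes $\theta_\eta(s)$ well defined. Since $xst\in S_G$ implies $xs\in S_G$, products are preserved. Clearly $1$ is preserved, and so is $0$, as $0\notin G$. If $D(xe)\in G$, then $xe=D(xe)x\mathrel\eta x$. Thus $\theta_\eta(e)$ is a restriction of the identity and \eqref{eq:member} holds. Now $D$ is preserved because $D(xD(s))=D(xs)$. The covers are respected by \eqref{eq:member}, primeness, and the inequality $D(xf)\leq D(xe)$ for $f\leq e$. Finally, $\theta_\eta(a)$ sends $\bar1$ to $\bar a$, whereas $\theta_\eta(b)$ is either undefined at $\bar1$ or sends it to $\bar b\neq\bar a$.
\end{proof}

For finite covers, the next proof adapts the maximal filter argument of \cite{JS}. For infinite covers it uses the method of Rasiowa and Sikorski \cite{RS}. The same two cases occur in the completeness theorems for coherent and for countable geometric logic \cite{MR}.

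\begin{thm}\label{thm:cover}
Let $\Cov$ be a set of covers in a restriction monoid $S$. Suppose that $E$ is finite for each $(e,E)\in\Cov$, or that $S$ and $\Cov$ are countable. Then $S$ has a faithful representation respecting all the covers in $\Cov$ if and only if they are all exact. The representation may be taken to be a disjoint union of representations $\theta_G$ with $G$ prime.
\end{thm}
\begin{proof}
If $\theta$ respects $(e,E)$, then the domain of $\theta(re)$ is the union of the domains of the $\theta(rf)$. When $\theta$ is faithful, exactness follows, with no assumption on cardinality.

Conversely, suppose that the covers are exact. By Lemma \ref{lem:rep}, it suffices to separate each pair $a\not\leq b$ by a prime filter. Call $g\in D(S)$ {\em good} if $ga\neq gb$. Then $D(a)$ is good, $0$ is not, and every domain element above a good one is good. We need a prime filter of good elements that contains $D(a)$. Since $D(grf)=gD(rf)$, exactness of $(e,E)$, applied to $gr,a,b$, gives
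\begin{equation}\label{eq:split}
gD(re)\text{ is good}\ \Rightarrow\ gD(rf)\text{ is good for some }f\in E.
\end{equation}

Suppose first that each $E$ is finite. By Zorn's Lemma there is a filter $G$ maximal among the filters of good elements containing $D(a)$. Assume that $D(re)\in G$, but $D(rf)\notin G$ for all $f\in E$. By maximality, for each $f\in E$ there is $g_f\in G$ such that $g_fD(rf)$ is not good. The product $g$ of the $g_f$ lies in $G$, so $gD(re)$ is good. This contradicts \eqref{eq:split}, and so $G$ is prime.

In the countable case, list as $(r_k,e_k,E_k)$, for $k\in\N$, all triples with $r_k\in S$ and $(e_k,E_k)\in\Cov\cup\{(1,\{1\})\}$. (The extra cover will be useful in Section \ref{sec:computable}.) Put $g_0=D(a)$. If $g_kD(r_ke_k)$ is good, use \eqref{eq:split} to choose $f\in E_k$ such that
\[
g_{k+1}:=g_kD(r_kf)
\]
is good. Otherwise put $g_{k+1}=g_k$. The $g_k$ form a decreasing sequence of good elements, so their upward closure $G$ in $D(S)$ is a filter of good elements. If $D(r_ke_k)\in G$, then $g_kD(r_ke_k)$ lies in $G$ and is therefore good. Hence $D(r_kf)\geq g_{k+1}$ for some $f\in E_k$, and $G$ is prime.
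\end{proof}

\subsection{Axioms for non-halting tests}
In a C-algebra, put
\[
\alpha\langle\beta,\gamma\rangle=(\alpha\wedge\beta)\vee(\neg\alpha\wedge\gamma).
\]
In $\three$ this equals $\beta$, $\gamma$ or $\U$ according as $\alpha$ is $\T$, $\F$ or $\U$. A {\em C-monoid} consists of a monoid $S$ with zero, a C-algebra $M$, and operations $\alpha[s,t]\in S$ and $s\circ\alpha\in M$ subject to the following laws.
\begin{align}
&\bullet\quad \T[s,t]=s,\qquad \U[s,t]=0,\qquad (\neg\alpha)[s,t]=\alpha[t,s]\label{C1}\\
&\bullet\quad (\alpha\wedge\beta)[s,t]=\alpha[\beta[s,t],t]\label{C2}\\
&\bullet\quad \alpha[\alpha[s,t],u]=\alpha[s,u]=\alpha[s,\alpha[t,u]]\label{C3}\\
&\bullet\quad \alpha[\beta[s,t],\beta[u,v]]=\beta[\alpha[s,u],\alpha[t,v]]\label{C4}\\
&\bullet\quad \alpha[s,t]\,u=\alpha[su,tu],\qquad r\,\alpha[s,t]=(r\circ\alpha)[rs,rt]\label{C5}\\
&\bullet\quad 1\circ\alpha=\alpha,\qquad 0\circ\alpha=\U=s\circ\U,\qquad (st)\circ\alpha=s\circ(t\circ\alpha)\label{C6}\\
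&\bullet\quad s\circ\neg\alpha=\neg(s\circ\alpha),\qquad s\circ(\alpha\wedge\beta)=(s\circ\alpha)\wedge(s\circ\beta)\label{C7}\\
&\bullet\quad \alpha[s,t]\circ\beta=\alpha\langle s\circ\beta,t\circ\beta\rangle\label{C8}
\end{align}
Each law can be checked in $(\Pa(X),\three^X)$ one state at a time. The laws are due to Panicker, Krishna and Bhaduri \cite{PKB1,PKB2}, who also assume an implication that we do not need. They observe that $s\circ\T$ describes the domain of $s$ in functional examples. We show that the laws force it to behave as a domain in every C-monoid.

\begin{lem}\label{lem:C}
The following hold in every C-monoid.
\begin{enumerate}
\item[(i)] $S$ is a restriction monoid, the elements $\alpha^+,\alpha^-,|\alpha|$ lie in $D(S)$, and $\alpha^+\alpha^-=0$.
\item[(ii)] $\alpha^+\alpha[s,t]=\alpha^+s$, \ $\alpha^-\alpha[s,t]=\alpha^-t$ \ and \ $|\alpha|\,\alpha[s,t]=\alpha[s,t]$.
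\item[(iii)] $(s\circ\alpha)^{\pm}=D(s\alpha^{\pm})$ and $|s\circ\alpha|=D(s|\alpha|)$.
\item[(iv)] $(|\alpha|,\{\alpha^+,\alpha^-\})$ is an exact cover.
\item[(v)] If $\alpha^+=\beta^+$ and $\alpha^-=\beta^-$, then $\alpha=\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{C5}, we have $\alpha^+s=\alpha[s,0]$, $\alpha^-s=\alpha[0,s]$ and $|\alpha|s=\alpha[s,s]$. Together with \eqref{C3}, these give (ii), and hence $\alpha^+\alpha^-=\alpha^+0=0$. They also give
\begin{equation}\label{eq:local}
\alpha[s,t]=\alpha[\alpha^+s,\alpha^-t].
\end{equation}
From \eqref{C1} and \eqref{C2} we obtain $(\alpha\vee\beta)[s,t]=\alpha[s,\beta[s,t]]$. We claim that
\begin{equation}\label{eq:nested}
(\alpha\langle\beta,\gamma\rangle)[u,v]=\alpha[\beta[u,v],\gamma[u,v]].
\end{equation}
Put $y=(\neg\alpha\wedge\gamma)[u,v]=\alpha[v,\gamma[u,v]]$. The left side of \eqref{eq:nested} is $(\alpha\wedge\beta)[u,y]=\alpha[\beta[u,y],y]$. Since $\alpha^+y=\alpha^+v$, the second law in \eqref{C5} gives $\alpha^+\beta[u,y]=\alpha^+\beta[u,v]$. Also $\alpha^-y=\alpha^-\gamma[u,v]$, so the claim follows from \eqref{eq:local}. Combining it with \eqref{C8} yields
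\begin{equation}\label{eq:Dite}
D(\alpha[s,t])=\alpha[D(s),D(t)].
\end{equation}

To prove (i), note that $D(s)t=(s\circ\T)[t,t]$. Hence $D(s)D(t)=D(t)D(s)$ by \eqref{C4}, and $D(D(s)t)=D(s)D(t)$ by \eqref{eq:Dite}. Moreover
\[
D(s)s=(s\circ\T)[s,s]=s\,\T[1,1]=s,\qquad sD(t)=((st)\circ\T)[s,s]=D(st)s.
\]
Finally $D(0)=\U[1,1]=0$ and $D(1)=1$. So \eqref{eq:Dite} shows that $\alpha[i,j]\in D(S)$ for $i,j\in\{0,1\}$.

For (iii), put $\delta=s\circ\T$. Applying \eqref{C7} to $\T=\T\vee\neg\T$ gives $\delta=\delta\vee\neg\delta$, whence
\[
\delta[u,v]=\delta[u,\delta[v,u]]=\delta[u,u]=D(s)u.
\]
Similarly $s\circ\alpha=\delta\wedge(s\circ\alpha)$, so \eqref{C2} gives $(s\circ\alpha)[i,j]=D(s)\,(s\circ\alpha)[i,j]$. For $i,j\in\{0,1\}$, it now follows from \eqref{C5}, \eqref{eq:Dite} and (i) that
\[
D(s\,\alpha[i,j])=(s\circ\alpha)[D(si),D(sj)]=(s\circ\alpha)[i,j]\,D(s)=(s\circ\alpha)[i,j].
\]

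The pair in (iv) is a cover by (ii). Suppose that $D(r\alpha^\pm)t=D(r\alpha^\pm)u$ for both signs, and put $\beta=r\circ\alpha$. By (iii) and \eqref{eq:local},
\[
D(r|\alpha|)t=\beta[t,t]=\beta[\beta^+t,\beta^-t]=\beta[\beta^+u,\beta^-u]=\beta[u,u]=D(r|\alpha|)u.
\]

For (v), laws \eqref{C6} and \eqref{C8} give $\alpha^+\circ\T=\alpha\langle\T,\U\rangle$ and $\alpha^-\circ\T=\alpha\langle\U,\T\rangle$. These two values determine $\alpha$ in $\three$, and hence in every C-algebra.
\end{proof}

We call the covers in (iv) the {\em test covers}.

\begin{thm}\label{thm:C}
Every C-monoid $(S,M)$ is functional. Moreover, every faithful representation of $S$ that respects the test covers extends to an embedding of $(S,M)$.
\end{thm}
\begin{proof}
Such a representation $\theta$ exists by Lemma \ref{lem:C} and Theorem \ref{thm:cover}. Let $\theta(\alpha)$ be true on $\theta(\alpha^+)$, false on the disjoint set $\theta(\alpha^-)$, and undefined elsewhere. The resulting map on $M$ is injective by Lemma \ref{lem:C}(v).

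By part (ii) of that lemma, $\theta(\alpha[s,t])$ agrees with $\theta(s)$ on $\theta(\alpha^+)$ and with $\theta(t)$ on $\theta(\alpha^-)$. It is undefined outside $\theta(|\alpha|)$, which is the union of these two sets. Thus {\em if-then-else} is preserved. The constants and $\neg$ are preserved by \eqref{C1}. Conjunction, and with it disjunction, is preserved because
\[
(\alpha\wedge\beta)^+=\alpha[\beta^+,0],\qquad(\alpha\wedge\beta)^-=\alpha[\beta^-,1].
\]
Finally, part (iii) shows that $\circ$ is preserved.
\end{proof}

\subsection{Axioms for equality}
A C-monoid {\em with equality} has a further operation $\approx$ from $S\times S$ to $M$, satisfying these equations.
\begin{align}
&\bullet\quad (s\approx s)=s\circ\T,\qquad r\circ(s\approx t)=(rs\approx rt)\label{E1}\\
&\bullet\quad |s\approx t|=D(s)D(t),\qquad (s\approx t)^+s=(s\approx t)^+t\label{E2}
\end{align}
All four hold in $(\Pa(X),\three^X)$.

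\begin{lem}\label{lem:eq}
In a C-monoid with equality, if $e\leq D(x)$ and $ex=ey$, then $e\leq(x\approx y)^+$. Consequently, for a filter $G$, we have $(x\approx y)^+\in G$ if and only if $x,y\in S_G$ and $x\mathrel{\epsilon_G}y$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:C}(iii) and \eqref{E1},
\[
e(x\approx y)^+=(e\circ(x\approx y))^+=(ex\approx ex)^+=((ex)\circ\T)^+=D(ex)=e.
\]
If $x\in S_G$ and $gx=gy$ with $g\in G$, apply this to $e=gD(x)$ to obtain $(x\approx y)^+\in G$. The converse follows from \eqref{E2}.
\end{proof}

\begin{thm}\label{thm:eq}
Every C-monoid with equality is functional.
\end{thm}
\begin{proof}
In Theorem \ref{thm:C}, use a disjoint union of representations $\theta_G$. By \eqref{eq:member}, the state $\bar x$ lies in $\theta_G((s\approx t)^+)$ exactly when $G$ contains
\[
D(x(s\approx t)^+)=(xs\approx xt)^+.
\]
By Lemma \ref{lem:eq}, this says that $\theta_G(s)$ and $\theta_G(t)$ are defined and equal at $\bar x$. So the image of $s\approx t$ is true on the correct set. By \eqref{E2} it is also defined on the correct set.
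\end{proof}

\subsection{Axioms for {\em while-do}}
A C-monoid {\em with loops}, with or without equality, has an operation $(\alpha:s)\in S$ satisfying the unfolding law
\begin{align}
&\bullet\quad (\alpha:s)=\alpha[s(\alpha:s),1].\label{W}
\end{align}
Given $\alpha$ and $s$, write $w=(\alpha:s)$ and $w_n=(\alpha^+s)^n\alpha^-$. The {\em $\omega$-rule} is the following implication, required for all $\alpha,s,r,t,u$.
\begin{align}
&\bullet\quad \bigl(D(rw_n)t=D(rw_n)u\text{ for all }n\geq0\bigr)\ \Rightarrow\ D(rw)t=D(rw)u\label{omega}
\end{align}
Rules with a premise for each number of iterations have a long history in program logic; see \cite{Gold}, for example.

\begin{thm}\label{thm:while}
Let $(S,M)$ be a C-monoid with loops, with or without equality, and suppose that it is countable or that $S$ is periodic. Then it is functional if and only if it satisfies the $\omega$-rule.
\end{thm}
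\begin{proof}
By \eqref{W} and Lemma \ref{lem:C}(ii), $\alpha^-w=\alpha^-$ and $\alpha^+w=\alpha^+sw$. As in \cite[Lemma 4.1]{JS}, it follows that $w_n\leq w$ for all $n$. Indeed $w_0\leq w$, and inductively
\[
w_{n+1}=\alpha^+sw_n\leq\alpha^+sw=\alpha^+w\leq w.
\]
Thus $(D(w),\{D(w_n)\mid n\geq0\})$ is a cover, which we call a {\em loop cover}. The $\omega$-rule says precisely that the loop covers are exact. An embedding in $(\Pa(X),\three^X)$ respects them, so the rule is necessary.

Suppose that the rule holds. If the algebra is countable, there are countably many test covers and loop covers. If $S$ is periodic, then $\alpha^+s$ has finitely many distinct powers, so each of these covers is finite. In either case Theorem \ref{thm:cover} gives a faithful disjoint union $\theta$ of representations $\theta_G$ respecting all of them. The proofs of Theorems \ref{thm:C} and \ref{thm:eq} show that $\theta$ extends to an embedding for the operations other than {\em while-do}. Now $\theta(w)$ extends every $\theta(w_n)$, and its domain is the union of their domains. Therefore
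\[
\theta(w)=\bigcup_{n\geq0}\theta(w_n)=\bigcup_{n\geq0}\bigl(\theta(\alpha)^+\theta(s)\bigr)^n\theta(\alpha)^-=(\theta(\alpha):\theta(s)).\qedhere
\]
\end{proof}

With equality, the rule can be put in a form resembling the star-continuity law of Kleene algebra.

\begin{pro}
A C-monoid with equality and loops satisfies the $\omega$-rule if and only if $rw$ is always the least upper bound of $\{rw_n\mid n\geq0\}$.
\end{pro}
\begin{proof}
We know that $rw$ is an upper bound. If $u$ is another, then $D(rw_n)rw=rw_n=D(rw_n)u$ for all $n$, and the $\omega$-rule gives $rw\leq u$.

Conversely, assume the condition on upper bounds and the premises of \eqref{omega}. Put $q=D(t)r$ and $g=(t\approx u)^+$. Lemma \ref{lem:eq} gives $D(qw_n)=D(t)D(rw_n)\leq g$, so $qw_n=gqw_n\leq gqw$ for all $n$. Hence $qw\leq gqw$, and so $D(t)D(rw)\leq g$. Since $gt=gu$, we obtain $D(rw)t=D(t)D(rw)u\leq D(rw)u$. The reverse inequality follows by symmetry.
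\end{proof}

\section{Two special cases}

\subsection{Boolean tests}
In our terminology, a {\em restriction monoid with tests} \cite{JS} is a restriction monoid $S$ with a Boolean algebra $B\subseteq D(S)$, having multiplication as meet and $0,1$ as bounds, such that each cover $(1,\{\beta,\beta'\})$ is exact. A representation preserves complements precisely when it respects these covers. Thus \cite[Theorem 2.7]{JS} is a case of Theorem \ref{thm:cover}.

An {\em extended if-then-else monoid} also has an operation $(t,\beta)[u,v]$, intended to mean $(t\circ\beta)[u,v]$. Its value $y$ is required to satisfy
\[
D(t\beta)y=D(t\beta)u,\qquad D(t\beta')y=D(t\beta')v,\qquad D(y)\leq D(t).
\]
These laws force the intended meaning in any representation that preserves complements. A {\em W-monoid} has in addition an operation $((t,\beta):s)$, intended to mean $(t\circ\beta:s)$, whose value $w$ satisfies $w=(t,\beta)[sw,1]$. An algebra of one of these three kinds is {\em functional} if some faithful representation gives every operation its intended meaning.

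\begin{cor}\label{cor:W}
A countable W-monoid is functional if and only if it satisfies \eqref{omega} whenever $w=((v,\beta):s)$ and $w_n=(D(v\beta)s)^nD(v\beta')$.
\end{cor}
\begin{proof}
Repeat the proof of Theorem \ref{thm:while}, with $D(v\beta)$ and $D(v\beta')$ in place of $\alpha^+$ and $\alpha^-$, and with the covers $(1,\{\beta,\beta'\})$ as the test covers.
\end{proof}

From now on, a {\em program algebra} is an algebra of one of these three kinds, or a C-monoid, possibly with equality or loops. We regard $B$ as a second sort and its inclusion in $S$ as an operation. Primeness of filters refers to the test covers, together with the loop covers if loops are present. We record what the preceding proofs show.

\begin{lem}\label{lem:summary}
A faithful disjoint union of representations $\theta_\eta$, taken over prime filters $G$ of a program algebra, gives an embedding of the whole algebra, provided that $\eta=\epsilon_G$ throughout if equality is present.\qed
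\end{lem}

\subsection{Computable functions}\label{sec:computable}
For an oracle $A$, let $\Rec^A$ be the program algebra, of whichever kind is under discussion, of all partial $A$-computable functions on $\N$. Its tests are the partial predicates whose true and false sets are recursively enumerable (r.e.) in $A$ or, in the Boolean case, the $A$-decidable sets. We write $\Rec$ when there is no oracle.

A {\em numbering} of a program algebra is a pair of surjections from $\N$ onto its sorts under which the operations are induced by computable functions. The algebra is {\em computable} if equality of elements is also decidable. An embedding in $\Rec$ is {\em effective} if an index for the image of an element can be computed from its number. A finitely generated algebra is numbered by its terms, and then every embedding in $\Rec$ is effective.

\begin{thm}\label{thm:effective}
Let $(S,M)$ be a nontrivial numbered C-monoid with equality, with or without loops. It embeds effectively in $\Rec$ if and only if there is a uniformly r.e.\ sequence of prime filters such that each pair $a\not\leq b$ is separated by one of them. This condition holds whenever $(S,M)$ is computable and functional.
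\end{thm}
\begin{proof}
Given an effective embedding $\theta$, take the prime filters $G_z=\{e\mid z\in\theta(e)\}$ for $z\in\N$. If $a\not\leq b$, there is a state $z$ at which $\theta(a)$ is defined and $\theta(b)$ does not agree with it. Then $G_z$ separates $(a,b)$.

Conversely, let $G$ range over such a sequence. The sets $S_G$ are uniformly r.e. For $x,y\in S_G$ we have $|x\approx y|\in G$, so exactly one of $(x\approx y)^+$ and $(x\approx y)^-$ lies in $G$. By Lemma \ref{lem:eq}, $\epsilon_G$ is therefore uniformly decidable on $S_G$. So we can enumerate one representative of each class, for each filter in the sequence, obtaining a nonempty r.e.\ set $X$ of states. To apply $\theta_G(s)$ to $\bar x$, wait for $D(xs)$ to appear in $G$ and then search for the representative of $xs$. By Lemmas \ref{lem:rep} and \ref{lem:summary}, this is an embedding. Finally, let the functions act on the first coordinate of $X\times\N$, and identify this infinite r.e.\ set with $\N$.

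Now let the algebra be computable and functional, so that its covers are exact. In the countable case of Theorem \ref{thm:cover}, goodness is decidable and the covers can be listed effectively. Hence the sequence $(g_k)$ is computable, uniformly in $a\not\leq b$. If $k$ is a position of the triple $(r,1,\{1\})$ in the list, then $D(r)\in G$ if and only if $g_kD(r)$ is good. Thus the filters constructed there are uniformly decidable.
\end{proof}

The last paragraph made no use of equality. Without equality, however, $\epsilon_G$ need not be decidable. We now determine exactly how much is lost. An oracle has {\em PA degree} if it computes a member of every nonempty $\Pi^0_1$ class in $2^\N$. Let $P$ and $Q$ be the sets of $n$ for which the $n$th Turing machine, on input $n$, halts with output $0$ and $1$ respectively. We use the standard fact that every set containing $P$ and disjoint from $Q$ has PA degree; see \cite{JoSo}.

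\begin{thm}\label{thm:PA}
For an oracle $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ has PA degree.
\item[(ii)] Every nontrivial computable functional program algebra embeds in $\Rec^A$.
\item[(iii)] Every nontrivial finitely generated restriction monoid with tests that has decidable word problem embeds in $\Rec^A$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). By Theorem \ref{thm:effective}, we may assume that equality is absent. For each pair $a\not\leq b$, take the decidable prime filter $G$ constructed above. The admissible relations on $S_G$ that omit $(a,b)$ form a $\Pi^0_1$ class, uniformly in $(a,b)$, and $\epsilon_G$ belongs to it. The product of these classes is a nonempty $\Pi^0_1$ class, so $A$ computes a member $\eta$ of each, uniformly. Now argue as in the second paragraph of the previous proof, relative to $A$ and with $\eta$ in place of $\epsilon_G$.

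The implication (ii)$\Rightarrow$(iii) holds because restriction monoids with tests are functional.

(iii)$\Rightarrow$(i). We construct a single algebra for which an oracle of PA degree is needed. For $n\in P\cup Q$, let $\sigma(n)$ be the halting time of the $n$th machine on input $n$. The states are the {\em live} points $(\zeta,n)\in\{0,1,2\}^\N\times\N$, together with distinct {\em terminal} points $p$, $q$ and $c_{i,n}$ for $i<3$ and $n\in\N$. The generating functions $h,a,b,x_0,x_1,x_2$ are defined on the live points only. The first three send $(\zeta,n)$ to $(\zeta,n+1)$, $p$ and $q$ respectively, and
\[
(\zeta,n)x_i=\begin{cases}
p&\text{if }n\in P\text{ and }\zeta(\sigma(n))\neq i,\\
q&\text{if }n\in Q\text{ and }\zeta(\sigma(n))\neq i,\\
c_{i,n}&\text{otherwise.}
\end{cases}
\]
The generating tests are $\rho=\{(\zeta,n)\mid n=0\}$ and $\beta_j=\{(\zeta,n)\mid\zeta(n)=j\}$ for $j<3$.

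We first decide the word problem. Take two terms, each with at most $L$ occurrences of $h$. Divide the states into finitely many cells. One cell consists of the terminal points. For each word $\tau=\tau_0\cdots\tau_L$ over $\{0,1,2\}$, the live points with $\zeta(n)\cdots\zeta(n+L)=\tau$ form two cells: $R_\tau$, on which $n=0$, and $N_\tau$, on which $n>0$.

On the terminal cell each term acts as $0$ or $1$, and we can compute which. Evaluation of either term at $(\zeta,n)$ visits only terminal points and points $(\zeta,n+k)$ with $k\leq L$. The cell determines the value of each test at these points. So on each live cell, each term agrees with a member of the list
\[
0,\quad a,\quad b,\quad h^k,\quad h^kx_i\qquad(0\leq k\leq L,\ i<3),
\]
and we can compute such a member. If $k\in P\cup Q$, $\sigma(k)\leq L$ and $\tau_{\sigma(k)}\neq i$, then $h^kx_i$ agrees on $R_\tau$ with $a$ or with $b$. This condition is decidable, and when it holds we replace $h^kx_i$ by the appropriate one of $a$ and $b$.

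In every other case, $h^kx_i$ takes the value $c_{i,n+k}$ at some point $(\zeta,n)$ of the cell. For $R_\tau$, choose $\zeta$ with $\zeta(\sigma(k))=i$ if $k\in P\cup Q$. For $N_\tau$, choose $n>0$ with $n+k\notin P\cup Q$, as we may because $P\cup Q$ has infinite complement. No other member of the list takes that value at that point. Also, $0,a,b$ and the $h^k$ are pairwise different on every live cell. So, after the replacements, two members of the list agree on a cell only if they are identical. This decides the word problem.

Now let $\theta$ embed the algebra in $\Rec^A$. The elements $\rho a$ and $\rho b$ are distinct and both have domain $\rho$. Hence there is $z\in\theta(\rho)$ at which $\theta(a)$ and $\theta(b)$ have different values. Each $\theta(h^nx_i)$ is defined at $z$, because $\rho\leq D(h^nx_i)$. So the set
\[
Z=\{n\mid z\theta(h^nx_i)=z\theta(a)\text{ for at least two values of }i\}
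\]
is $A$-decidable. Let $n\in P\cup Q$ and $m=\sigma(n)$. Since $\rho\leq D(h^m)$ and $\rho h^m\beta_0'\beta_1'\beta_2'=0$, there is $j$ such that $z\in\theta(e)$, where $e=\rho D(h^m\beta_j)$. For both $i\neq j$, the element $eh^nx_i$ equals $ea$ if $n\in P$, and equals $eb$ if $n\in Q$. Thus $Z$ contains $P$ and is disjoint from $Q$, and $A$ has PA degree.
\end{proof}

\section{Limits of axiomatization, and an open problem}

\subsection{Complexity of the quasi-equational theories}
A {\em tile set} is a set $\{0,\dots,k\}$ with binary relations $H$ and $V$. A {\em tiling} is a map $\tau:\N^2\to\{0,\dots,k\}$ such that $(\tau(m,n),\tau(m+1,n))\in H$ and $(\tau(m,n),\tau(m,n+1))\in V$ for all $m,n$. As in \cite{Harel,GJ}, our lower bounds come from tilings. We need three known results.
\begin{enumerate}
\item[(T1)] It is $\Sigma^1_1$-complete to decide whether a tile set has a tiling with $\tau(0,n)=0$ for infinitely many $n$ (Harel \cite{Harel}).
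\item[(T2)] From an index of a $\Pi^0_1$ class $K\subseteq2^\N$ one can compute a tile set whose tilings with $\tau(0,0)=0$ have exactly the Turing degrees of the members of $K$. This is Hanf's construction \cite{Hanf}; see also \cite{JV}. The bottom row carries a binary sequence, and the other rows record the run of a machine that halts just when the sequence lies outside $K$.
\item[(T3)] It is $\Sigma^0_3$-complete to decide whether a $\Pi^0_1$ class in $2^\N$ has a computable member (see Cenzer and Remmel \cite{CR}).
\end{enumerate}

\begin{thm}\label{thm:complexity}
Fix a kind of program algebra.
\begin{enumerate}
\item[(i)] If loops are present, the set of quasi-equations true in all functional algebras is $\Pi^1_1$-complete. Composition, Boolean tests and a single occurrence of ordinary {\em while-do} suffice for hardness.
\item[(ii)] With or without loops, the set of quasi-equations true in $\Rec$ is $\Pi^0_3$-complete.
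\item[(iii)] If loops are absent, the axioms imply every quasi-equation true in $\Rec^A$ if and only if $A$ has PA degree.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with the upper bounds. Suppose that a quasi-equation fails under an assignment of functions and tests on $X$, and that its conclusion fails at $z$. The closure $Y$ of $\{z\}$ under the assigned functions is countable. By induction on terms, $Y$ is closed under the value of each program term, and evaluation of terms commutes with restriction to $Y$. Hence the quasi-equation fails on $Y$, and so on $Y\times\N$, which we identify with $\N$. The graph of a term is arithmetical in the assignment, uniformly in the term. Failure is therefore a $\Sigma^1_1$ property.

In $\Rec$, an equation is a $\Pi^0_2$ condition on the indices assigned to its variables. So is the requirement that an index describe a test. Truth of a quasi-equation says that, for all indices, one $\Pi^0_2$ condition implies another. This is $\Pi^0_3$.

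We give the lower bounds using Boolean tests. For C-monoids, add the premise $|\beta|=1$ for each test variable $\beta$, read the factors $\beta,\beta'$ as $\beta^+,\beta^-$, and read a loop condition $\beta'$ as $\neg\beta$. Given a tile set, let $\Phi$ be the conjunction of the following equations in program variables $h,v,c$ and test variables $\beta_0,\dots,\beta_k$.
\begin{align*}
&\bullet\quad hv=vh,\qquad hc=c,\qquad vc=c\\
&\bullet\quad \beta_0'\cdots\beta_k'=0,\qquad \beta_i\beta_j=0\ \text{ for }i\neq j\\
&\bullet\quad \beta_ih\beta_j=0\ \text{ for }(i,j)\notin H,\qquad \beta_iv\beta_j=0\ \text{ for }(i,j)\notin V
\end{align*}
Suppose that partial functions and tests satisfy $\Phi$. Then $h$ and $v$ are defined throughout the domain of $c$ and map it into itself. For $z$ in this domain, let $\tau_z(m,n)$ be the unique $i$ with $zh^mv^n\in\beta_i$. Since $h$ and $v$ commute, $\tau_z$ is a tiling. Conversely, a tiling $\tau$ gives a solution of $\Phi$ on $\N^2$: let $h$ and $v$ be the two successor maps, let $c$ be a total constant map, and put $\beta_i=\tau^{-1}(i)$.

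For (i), take another test variable $\gamma$ and consider
\begin{equation}\label{eq:recur}
\Phi\ \ \&\ \ \gamma v\gamma'=0\ \ \&\ \ \gamma(\beta_0':v)c=\gamma c\quad\Rightarrow\quad\gamma c=0.
\end{equation}
If this fails, choose $z$ in the domain of $\gamma c$. Every $zv^n$ lies in that domain, so the loop halts from every $zv^n$. Thus $\tau_z(0,n)=0$ infinitely often. Conversely, a tiling with this property refutes \eqref{eq:recur} on taking $\gamma=\{0\}\times\N$. Now apply (T1).

Both passages between solutions of $\Phi$ and tilings preserve $A$-computability. So, for the tile set that (T2) associates with $K$, the quasi-equation
\begin{equation}\label{eq:origin}
\Phi\quad\Rightarrow\quad\beta_0c=0
\end{equation}
fails in $\Rec^A$ exactly when $K$ has an $A$-computable member. With (T3), this proves (ii).

If $A$ does not have PA degree, choose a nonempty $K$ with no $A$-computable member. Then \eqref{eq:origin} holds in $\Rec^A$, but fails in a functional algebra and so does not follow from the axioms. Conversely, let $A$ have PA degree. A loop-free quasi-equation that does not follow from the axioms fails in a functional algebra, by the representation theorems, and hence fails on $\N$. Its failure is a first order statement about the graphs of the assigned functions and tests. By the effective completeness theorem, $A$ computes a model with universe $\N$ of any first order sentence that has an infinite model. So the quasi-equation fails in $\Rec^A$, which proves (iii).
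\end{proof}

The consequences of an r.e.\ set of first order sentences form an r.e.\ set. We therefore have the following, whose first assertion answers the second and third questions of \cite[Problem 4.4]{JS}.

\begin{cor}
No r.e.\ set of first order sentences is sound for the functional algebras with loops and implies all of their quasi-equations. The same is true of $\Rec$, even without loops.
\end{cor}

\subsection{Uncountable algebras}
It remains to ask whether countability can be dropped from Theorem \ref{thm:while} and Corollary \ref{cor:W}, perhaps by adding further infinitary laws. Fix a kind of program algebra with loops, and let $\Full$ be the algebra of all partial functions and tests on $\N$. We use reduced powers of $\Full$, much as reduced powers of $\mathbb Z$ are used in the theory of abelian groups \cite{EA,BM}.

In this subsection, filters are proper filters of subsets of an index set $I$. A filter is {\em $\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ members.

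\begin{lem}\label{lem:small}
If $\kappa$ is uncountable and $\mathcal F$ is a $\kappa$-complete filter on $I$, then every subalgebra of $\Full^I/\mathcal F$ of cardinality less than $\kappa$ is functional.
\end{lem}
\begin{proof}
Choose a representative in $\Full^I$ for each element of the subalgebra. Its operation tables have fewer than $\kappa$ entries, and the representatives satisfy each entry on a set in $\mathcal F$. Hence they satisfy all entries on a single set $J\in\mathcal F$. Restricting representatives to $J$ embeds the subalgebra in $\Full^J$. The latter algebra is functional, with state set $J\times\N$.
\end{proof}

In $\Full$, let $d$ be the predecessor function and $\pi$ the test ``$n>0$''. The loop $w=(\pi:d)$ is total, and $w_n$ has domain $\{n\}$. Regard these as elements of $\Full^I/\mathcal F$ by the diagonal embedding. For $Y\subseteq I$, let $e_Y$ be the class of the family that is $1$ on $Y$ and $0$ elsewhere. For $\varphi:I\to\N$, let $k_\varphi$ be the class of the family whose $i$th member is the total constant function with value $\varphi(i)$. Then
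\[
D(k_\varphi w)=1,\qquad D(k_\varphi w_n)=e_{\varphi^{-1}(n)}.
\]
Consequently, if $\theta$ embeds a subalgebra containing $d,\pi,k_\varphi$ in the functions and tests on $X$, then
\begin{equation}\label{eq:partition}
X=\bigcup_{n\geq0}\theta(e_{\varphi^{-1}(n)}).
\end{equation}

\begin{eg}\label{eg:aleph}
There is a program algebra of cardinality $\aleph_1$ that is not functional, although all of its countable subalgebras are. In particular, it satisfies the $\omega$-rule.
\end{eg}
\begin{proof}
We use an Ulam matrix. Let $\mathcal F$ be the filter of cocountable subsets of $I=\omega_1$. For each $i<\omega_1$, choose an injection $j_i:i\to\N$. For $\xi<\omega_1$, put $\varphi_\xi(i)=j_i(\xi)$ if $i>\xi$, and $\varphi_\xi(i)=0$ otherwise. If $\xi\neq\xi'$, then $\varphi_\xi$ and $\varphi_{\xi'}$ agree at only countably many places, so
\[
e_{\varphi_\xi^{-1}(n)}\,e_{\varphi_{\xi'}^{-1}(n)}=0\qquad\text{for all }n.
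\]
The subalgebra generated by $d$, $\pi$ and all the $k_{\varphi_\xi}$ has cardinality $\aleph_1$. Its countable subalgebras are functional by Lemma \ref{lem:small}, and each instance of the $\omega$-rule lies in one of them. Suppose that it is functional by way of $\theta$, and choose a state $z$. By \eqref{eq:partition}, for each $\xi$ there is $n_\xi$ with $z\in\theta(e_{\varphi_\xi^{-1}(n_\xi)})$. Then $\xi\mapsto n_\xi$ is an injection of $\omega_1$ into $\N$, a contradiction.
\end{proof}

An uncountable cardinal $\kappa$ is {\em $\omega_1$-strongly compact} if every $\kappa$-complete filter on any set extends to an $\omega_1$-complete ultrafilter \cite{BM}. Every larger cardinal then has the same property. The logic $L_{\infty\infty}$ allows conjunctions, disjunctions and blocks of like quantifiers indexed by arbitrary sets.

\begin{thm}\label{thm:large}
For a regular uncountable cardinal $\kappa$, the following are equivalent.
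\begin{enumerate}
\item[(i)] An algebra in the given signature is functional whenever all of its subalgebras of cardinality less than $\kappa$ are functional.
\item[(ii)] $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
The class of functional algebras with loops is axiomatized by a set of sentences of $L_{\infty\infty}$ if and only if an $\omega_1$-strongly compact cardinal exists.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\mathcal F$ be a $\kappa$-complete filter on $I$. By (i) and Lemma \ref{lem:small}, $\Full^I/\mathcal F$ is functional, say by way of $\theta$. It is nontrivial, so we may choose a state $z$. Put
\[
\mathcal U=\{Y\subseteq I\mid z\in\theta(e_Y)\}.
\]
We have $e_Ye_Z=e_{Y\cap Z}$ and $e_\varnothing=0$, and $e_Y=1$ for $Y\in\mathcal F$. Thus $\mathcal U$ is a filter extending $\mathcal F$. By \eqref{eq:partition}, it contains a block of every finite or countable partition of $I$. It is therefore an $\omega_1$-complete ultrafilter.

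(ii)$\Rightarrow$(i). Let $I$ be the set of subalgebras of cardinality less than $\kappa$, and suppose that each $R\in I$ has an embedding $\theta_R$ with state set $X_R$. If $0=1$, each sort has one element and there is nothing to prove. So we may assume that every $X_R$ is nonempty. As $\kappa$ is regular and uncountable, the sets $\{R\in I\mid Z\subseteq R\}$, for sets $Z$ of fewer than $\kappa$ elements of the algebra, generate a $\kappa$-complete filter. Extend it to an $\omega_1$-complete ultrafilter $\mathcal U$.

Each element $a$ lies in almost every $R$, so the $\theta_R(a)$ define a function or test $\theta(a)$ on the ultraproduct $\prod X_R/\mathcal U$. By \L o\'s's theorem, $\theta$ is injective and preserves every operation other than {\em while-do}, since these are first order definable. For the same reason $\theta(w_n)\subseteq\theta(w)$ for every loop $w$. If the class of $(z_R)$ lies in the domain of $\theta(w)$, then for almost every $R$ the state $z_R$ lies in the domain of some $\theta_R(w_{n(R)})$. By $\omega_1$-completeness, $n(R)$ is constant on a set in $\mathcal U$. Hence $\theta(w)=\bigcup_n\theta(w_n)$, and $\theta$ preserves loops too.

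Now suppose that an $\omega_1$-strongly compact cardinal exists, and take a regular one, $\kappa$. For each isomorphism type of non-functional algebra of cardinality less than $\kappa$, a sentence of $L_{\infty\infty}$ says that no subalgebra has that type. By (i), this set of sentences axiomatizes the functional algebras.

Conversely, let a set $\Sigma$ of sentences axiomatize them. By the downward L\"owenheim--Skolem theorem for infinitary languages \cite{Dick}, there is an infinite cardinal $\mu$ such that every algebra has a subalgebra of cardinality at most $\mu$ satisfying exactly the same members of $\Sigma$. Then (i) holds for $\kappa=\mu^+$, which is therefore $\omega_1$-strongly compact.
\end{proof}

An $\omega_1$-strongly compact cardinal yields a nonprincipal $\omega_1$-complete ultrafilter, and hence a measurable cardinal. So ZFC, if consistent, does not prove that the functional algebras with loops have any set of axioms, even in $L_{\infty\infty}$.

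\subsection{Finite presentations}
Theorem \ref{thm:complexity}(iii) gives a quasi-equation that holds in $\Rec$ but not in all C-monoids. Its premises present a nontrivial C-monoid that is functional and yet has no embedding in $\Rec$. We do not know how hard such presentations are to recognise.

\begin{problem}
What is the exact arithmetical complexity of deciding whether a finitely presented C-monoid, with or without equality, embeds in $\Rec$?
\end{problem}

\end{document}
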